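\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\title{Kernels in Locally In-Semicomplete Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A digraph is locally in-semicomplete if any two vertices with a common out-neighbor are adjacent. Bang-Jensen conjectured in 1998 that one can decide in polynomial time whether such a digraph has a kernel. We prove this conjecture. In fact, we compute a description of all the kernels in polynomial time, which allows us to count them and to find one of minimum weight.
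\end{abstract}

\section{Introduction}

All digraphs in this paper are finite and have no loops or parallel arcs, but they may contain directed 2-cycles. Two vertices are \textit{adjacent} if at least one arc joins them. A set of vertices is a \textit{clique} if its members are pairwise adjacent, and it is \textit{independent} if no two of its members are adjacent. We study the interaction of the following two notions.

\begin{defn}
A \textit{kernel} of a digraph $D$ is an independent set $K$ such that every vertex of $V(D)\sm K$ has an out-neighbor in $K$.
\end{defn}

\begin{defn}
A digraph is \textit{locally in-semicomplete} if the in-neighbors of each vertex form a clique. It is \textit{locally out-semicomplete} if the out-neighbors of each vertex form a clique, and it is \textit{locally semicomplete} if both conditions hold.
\end{defn}

Kernels go back to the work of von Neumann and Morgenstern \cite{vNM} on games. The \textit{kernel problem} asks whether a given digraph has a kernel. Chv\'atal \cite{Chv} proved that it is NP-complete, and Fraenkel \cite{Fra} showed that it remains so for planar digraphs whose in-degrees and out-degrees are at most 2. On the positive side, Bang-Jensen, Guo, Gutin, and Volkmann \cite{BGGV} used their classification of locally semicomplete digraphs to solve the problem for that class in polynomial time. In 1998, Bang-Jensen conjectured that the condition on in-neighborhoods is enough by itself; see \cite{GO}.

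\begin{conj}[Bang-Jensen]\label{conj:BJ}
The kernel problem can be solved in polynomial time for locally in-semicomplete digraphs.
\end{conj}

The closest work we know of is due to Galeana-S\'anchez and Olsen \cite{GO}. They characterized the locally in-semicomplete digraphs all of whose induced subdigraphs have kernels, and they showed that the minimal digraphs without a kernel in this class can be recognized in polynomial time. This leaves Conjecture~\ref{conj:BJ} open, since a digraph can have a kernel even though some of its induced subdigraphs do not. In another direction, Pass-Lanneau, Igarashi, and Meunier \cite{PIM} solved the kernel problem for orientations (without 2-cycles) of chordal graphs and of circular-arc graphs.

We prove the conjecture in full.

\begin{thm}\label{thm:main}
There is an algorithm which, given a locally in-semicomplete digraph on $n$ vertices, either finds a kernel or correctly reports that none exists in time $O(n^5)$.
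\end{thm}

The result does not extend to in-neighborhoods that are unions of two cliques unless $\mathrm{P}=\mathrm{NP}$, because Fraenkel's digraphs have this property.

\section{Main Results}

\subsection{Describing all kernels}

A locally in-semicomplete digraph can have exponentially many kernels, as disjoint unions of directed 4-cycles show. Our main result is that the kernels nevertheless have a short description. Given a family $\cA$ of pairwise disjoint sets, a \textit{transversal} of $\cA$ is a subset of $\bigcup\cA$ containing exactly one element of each member. In particular, $\cA$ has no transversal if one of its members is empty.

\begin{thm}\label{thm:structure}
Let $D$ be a locally in-semicomplete digraph on $n\ge 1$ vertices. In time $O(n^5)$ one can find disjoint non-empty sets $V_1,\ldots,V_r\sub V(D)$ and, for each $i$ and each $v\in V_i$, a non-empty family $\cA_v$ of disjoint subsets of $V_i$, such that the following hold.
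\begin{itemize}
\item[(a)] The kernels of $D$ are exactly the sets $K_1\cup\cdots\cup K_r$ where $K_i$ is a kernel of $D[V_i]$ for every $i$.
\item[(b)] For $v\in V_i$, the kernels of $D[V_i]$ containing $v$ are exactly the transversals of $\cA_v$.
\end{itemize}
\end{thm}

This gives Theorem~\ref{thm:main} together with its counting and optimization versions.

\begin{cor}\label{cor:count}
Given a locally in-semicomplete digraph $D$ on $n$ vertices with rational vertex weights, one can use $O(n^5)$ arithmetic operations to compute the number of kernels of $D$ and, if this number is positive, a kernel of minimum total weight.
\end{cor}

\subsection{Kernels at larger distances}

Let $\dist(u,v)$ be the length of a shortest directed path from $u$ to $v$. Following Kwa\'snik \cite{Kwa}, we call $K$ a \textit{$(k,\ell)$-kernel} if $\dist(u,v)\ge k$ for all distinct $u,v\in K$ and every vertex has a directed path of length at most $\ell$ to $K$. Thus kernels are the same as $(2,1)$-kernels. Our algorithm also handles the most studied case $\ell=k-1$.

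\begin{cor}\label{cor:distance}
Given a locally in-semicomplete digraph $D$ and an integer $k\ge 2$, one can in polynomial time count the $(k,k-1)$-kernels of $D$ and find one if any exists.
\end{cor}

\subsection{Related classes}

The two one-sided classes behave quite differently with respect to kernels. For locally out-semicomplete digraphs, the kernel problem is a maximum weight independent set problem in disguise, so it is covered by a theorem of Dallard, Milani\v{c}, and \v{S}torgel \cite{DMS}.

\begin{prop}\label{prop:out}
The kernel problem can be solved in polynomial time for locally out-semicomplete digraphs.
\end{prop}

Some authors reverse all arcs in the definition of a kernel. Theorem~\ref{thm:main} and Proposition~\ref{prop:out} together show that Conjecture~\ref{conj:BJ} holds under either convention.

The algorithm of \cite{DMS} uses tree decompositions whose bags have bounded independence number, and the underlying graphs of both one-sided classes have such decompositions. One might hope that this property alone implies Conjecture~\ref{conj:BJ}. Alternatively, one might try to use the theorem of Bang-Jensen \cite{BJ} that both classes are \textit{path-mergeable}, meaning that whenever two internally disjoint directed paths go from $x$ to $y$, some directed path from $x$ to $y$ has the union of their vertex sets as its vertex set. Standard variations of Chv\'atal's reduction, which we include for completeness, show that neither property suffices unless $\mathrm{P}=\mathrm{NP}$.

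\begin{prop}\label{prop:hard}
The kernel problem is NP-complete for (a) path-mergeable digraphs, and (b) digraphs whose underlying graph is chordal.
\end{prop}

\subsection{Organization and Conventions}

Section~\ref{sec:coarse} introduces coarse kernels, in which strongly connected sets play the role of single vertices, and proves that they can be used to split the problem into two independent halves. We prove Theorem~\ref{thm:structure} and its corollaries in Section~\ref{sec:alg}, and the two propositions in Section~\ref{sec:related}. Section~\ref{sec:con} contains some questions.

We write $u\to v$ if $uv$ is an arc. For $S\sub V(D)$, we let $N^-(S)$ be the set of vertices outside $S$ with an out-neighbor in $S$, and we put $N^-[S]=S\cup N^-(S)$. A set $S$ is \textit{strong} if it is non-empty and $D[S]$ is strongly connected. A vertex $x$ is \textit{complete to} $S$ if $x\to s$ for every $s\in S$. We will use without comment that induced subdigraphs of locally in-semicomplete digraphs are locally in-semicomplete, and that kernels of non-empty digraphs are non-empty. The digraph with no vertices has one kernel, the empty set.

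\section{Coarse Kernels}\label{sec:coarse}

Throughout this section, $D$ is a locally in-semicomplete digraph. We start with two basic facts, the second of which is standard in the study of strong components of these digraphs (see \cite{BHP}).

\begin{lem}\label{lem:basic}
Let $S,T\sub V(D)$.
\begin{itemize}
\item[(a)] If $S,T$ are disjoint and no arc joins them, then no vertex has an in-neighbor in both.
\item[(b)] If $S$ is strong and $x\notin S$ has an out-neighbor but no in-neighbor in $S$, then $x$ is complete to $S$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because two in-neighbors of a vertex are adjacent. For (b), let $A\ne\emptyset$ be the set of out-neighbors of $x$ in $S$. If $A\ne S$, then since $S$ is strong there is an arc $s'\to s$ with $s'\in S\sm A$ and $s\in A$. Both $x$ and $s'$ are in-neighbors of $s$, so they are adjacent. As $x$ has no in-neighbor in $S$, we get $x\to s'$, contradicting $s'\notin A$.
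\end{proof}

The following is our central definition.

\begin{defn}
A \textit{coarse kernel} of $D$ is a family $\cB$ of pairwise disjoint strong sets, called its \textit{parts}, such that no arc joins two different parts and every vertex lying in no part is complete to some part.
\end{defn}

A coarse kernel whose parts are singletons is simply a kernel. More generally, choosing a kernel inside each part of a coarse kernel produces a kernel of $D$. One would like to conclude that $D$ has no kernel when some part has none, but this is false. For example, take the directed cycle $1\to2\to3\to4\to1$ and replace the vertex $3$ by a directed triangle $T$, with all arcs from $2$ to $T$ and from $T$ to $4$. Then $\{\{1\},T\}$ is a coarse kernel and $T$ has no kernel, yet $\{2,4\}$ is a kernel of the whole digraph.

In this example $T$ is a clique. The next lemma, which is the heart of the paper, shows by counting that only cliques can be avoided in this way.

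\begin{lem}\label{lem:exchange}
Let $\cB$ be a coarse kernel of $D$ and let $K$ be a kernel of $D$. Let $X$ be the set of vertices of $K$ lying in no part, and let $\cM$ be the set of parts disjoint from $K$.
\begin{itemize}
\item[(a)] Every $S\in\cM$ is a clique, and some vertex of $X$ is complete to $S$.
\item[(b)] Every $x\in X$ has an in-neighbor in some member of $\cM$.
\item[(c)] If $S\in\cB\sm\cM$, then no arc joins $S$ and $K\sm S$, and $K\cap S$ is a kernel of $D[S]$.
\end{itemize}
\end{lem}

\begin{proof}
For each $x\in X$, choose a part $\sigma(x)$ to which $x$ is complete. Since $K$ is independent, $\sigma(x)\in\cM$. Two vertices complete to the same part have a common out-neighbor and so are adjacent. Hence $\sigma:X\to\cM$ is injective.

For $S\in\cM$, let $X_S$ be the set of vertices of $X$ with an in-neighbor in $S$. Every vertex of $S$ has an out-neighbor in $K$. This out-neighbor lies neither in $S$ nor in another part, so it lies in $X_S$. In particular $X_S\ne\emptyset$. The sets $X_S$ are pairwise disjoint by Lemma~\ref{lem:basic}(a). Therefore
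\[|X|\le|\cM|\le\sum_{S\in\cM}|X_S|\le|X|.\]
Equality holds throughout, so $\sigma$ is a bijection and the sets $X_S$ are singletons which partition $X$.

This gives (b) at once. If $S\in\cM$ and $X_S=\{x\}$, then every vertex of $S$ is an in-neighbor of $x$, so $S$ is a clique. Together with the surjectivity of $\sigma$, this gives (a).

For (c), let $S$ be a part meeting $K$ and let $x\in X$. By (b) and Lemma~\ref{lem:basic}(a), the vertex $x$ has no in-neighbor in $S$. If $x$ had an out-neighbor in $S$, then it would be complete to $S$ by Lemma~\ref{lem:basic}(b), which is impossible because $S$ meets the independent set $K$. Thus no arc joins $S$ and $X$. The other vertices of $K\sm S$ lie in other parts, so no arc joins $S$ and $K\sm S$. Each vertex of $S\sm K$ must therefore have an out-neighbor in $K\cap S$, proving (c).
\end{proof}

We next show that a part which is not a clique can be separated from the rest of the digraph without gaining or losing any kernels. For a non-empty set $S\sub V(D)$, let $D_S$ be obtained from $D$ by deleting $S$ and every vertex complete to $S$. Note that $D$ may still have arcs in both directions between $S$ and $V(D_S)$.

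\begin{prop}\label{prop:split}
Let $S$ be a part of a coarse kernel $\cB$ of $D$, and suppose $S$ is not a clique. Then the kernels of $D$ are exactly the sets $K_1\cup K_2$ where $K_1$ is a kernel of $D[S]$ and $K_2$ is a kernel of $D_S$.
\end{prop}

\begin{proof}
We treat the two directions separately.

\begin{claim}
If $K_1$ is a kernel of $D[S]$ and $K_2$ is a kernel of $D_S$, then $K_1\cup K_2$ is a kernel of $D$.
\end{claim}

\begin{proof}
Since $K_1\ne\emptyset$, every vertex complete to $S$ has an out-neighbor in $K_1$. Hence every vertex outside $K_1\cup K_2$ has an out-neighbor in $K_1\cup K_2$. To prove independence, it suffices to show that no $x\in K_2$ is adjacent to a vertex of $S$.

The parts other than $S$ have no arcs to $S$, so they lie in $D_S$. A vertex of $D_S$ in no part is complete to some part, and this part is not $S$. Thus $\cB\sm\{S\}$ is a coarse kernel of $D_S$.

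If $x$ lies in one of its parts, then we are done. Otherwise, applying Lemma~\ref{lem:exchange}(b) in $D_S$ shows that $x$ has an in-neighbor in a part other than $S$. By Lemma~\ref{lem:basic}(a), applied in $D$, the vertex $x$ has no in-neighbor in $S$. As $x$ is not complete to $S$, Lemma~\ref{lem:basic}(b) shows that it has no out-neighbor in $S$ either.
\end{proof}

\begin{claim}
If $K$ is a kernel of $D$, then $K\cap S$ is a kernel of $D[S]$ and $K\sm S$ is a kernel of $D_S$.
\end{claim}

\begin{proof}
Since $S$ is not a clique, it meets $K$ by Lemma~\ref{lem:exchange}(a). By Lemma~\ref{lem:exchange}(c), the set $K\cap S$ is a kernel of $D[S]$, and no arc joins $S$ and $K\sm S$. In particular, $K\sm S$ is an independent subset of $V(D_S)$.

Suppose that some $u\in V(D_S)\sm K$ has no out-neighbor in $K\sm S$. As $K$ is a kernel of $D$, the vertex $u$ has an out-neighbor in $S$. It is not complete to $S$, so by Lemma~\ref{lem:basic}(b) it has an in-neighbor $s\in S$. Since $u\notin S$ and $u$ is adjacent to $s$, it lies in no part. Hence $u$ is complete to some part $T\ne S$.

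By the choice of $u$, the part $T$ is disjoint from $K$. Lemma~\ref{lem:exchange}(a) then gives a vertex $x\in K\sm S$ which is complete to $T$. The distinct vertices $u,x$ have a common out-neighbor, so they are adjacent, and the choice of $u$ forces $x\to u$. Now $x$ and $s$ are both in-neighbors of $u$, so they are adjacent. This contradicts the fact that no arc joins $S$ and $K\sm S$.
\end{proof}

The two claims prove the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}: The Algorithm}\label{sec:alg}

To use Proposition~\ref{prop:split} we need a supply of coarse kernels. The first comes from the classical procedure for finding the kernel of an acyclic digraph \cite{vNM}, with strong components in place of vertices.

\begin{lem}\label{lem:peel}
Given a locally in-semicomplete digraph $D$ on $n$ vertices, one can find in time $O(n^3)$ a coarse kernel $\cC(D)$ such that the kernels of $D$ are exactly the sets $\bigcup_{S\in\cC(D)}K_S$ where $K_S$ is a kernel of $D[S]$ for every $S$.
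\end{lem}

\begin{proof}
If $D$ has no vertices, let $\cC(D)=\emptyset$. Otherwise, choose a strong component $T$ with no arc leaving it, let $D'=D-N^-[T]$, and put $\cC(D)=\{T\}\cup\cC(D')$. This takes at most $n$ strong component computations, each of cost $O(n^2)$.

No arc joins $T$ and $V(D')$, and every vertex of $N^-(T)$ is complete to $T$ by Lemma~\ref{lem:basic}(b). By induction, it follows that $\cC(D)$ is a coarse kernel. It also follows that the union of a kernel of $D[T]$ and a kernel of $D'$ is a kernel of $D$.

Conversely, let $K$ be a kernel of $D$. Since no arc leaves $T$, the set $K\cap T$ is a kernel of $D[T]$. It is non-empty, so $K$ is disjoint from $N^-(T)$. No vertex of $D'$ has an out-neighbor in $T$, so $K\sm T$ is a kernel of $D'$. Applying induction to $D'$ finishes the proof.
\end{proof}

Lemma~\ref{lem:peel} says nothing when $D$ is strongly connected. To go further, we delete the closed in-neighborhood of a vertex, as in the proof of Chv\'atal and Lov\'asz \cite{CL} that every digraph has a $(2,2)$-kernel.

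\begin{defn}
For a vertex $v$ of a locally in-semicomplete digraph $D$, let
\[\cB_v=\{\{v\}\}\cup\cC(D-N^-[v]).\]
We call $v$ \textit{admissible} in $D$ if it has no out-neighbor in any part of $\cC(D-N^-[v])$.
\end{defn}

\begin{lem}\label{lem:anchor}
Let $v$ be a vertex of a locally in-semicomplete digraph $D$.
\begin{itemize}
\item[(a)] If $v$ is not admissible, then no kernel of $D$ contains $v$.
\item[(b)] If $v$ is admissible, then $\cB_v$ is a coarse kernel of $D$. Moreover, the kernels of $D$ containing $v$ are exactly the sets $\bigcup_{S\in\cB_v}K_S$ where $K_S$ is a kernel of $D[S]$ for every $S$.
\end{itemize}
\end{lem}

\begin{proof}
Let $D'=D-N^-[v]$. A set $K$ containing $v$ is a kernel of $D$ if and only if $K\sm\{v\}$ is a kernel of $D'$ containing no out-neighbor of $v$.

Suppose $v$ has an out-neighbor in a part $S$ of $\cC(D')$. It has no in-neighbor in $S$, so it is complete to $S$ by Lemma~\ref{lem:basic}(b). Every kernel of $D'$ meets $S$ by Lemma~\ref{lem:peel}, and so contains an out-neighbor of $v$. This proves (a).

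Now suppose $v$ is admissible. Then no arc joins $v$ to a part of $\cC(D')$, and each vertex of $N^-(v)$ is complete to $\{v\}$, so $\cB_v$ is a coarse kernel. By Lemma~\ref{lem:peel}, every kernel of $D'$ lies in the union of the parts of $\cC(D')$ and hence contains no out-neighbor of $v$. The description in (b) now follows from Lemma~\ref{lem:peel}.
\end{proof}

Solving the parts of $\cB_v$ recursively for every $v$ could take exponential time, since the parts for different $v$ overlap. Proposition~\ref{prop:split} removes this branching: either all the parts are cliques, and no recursion is needed, or any one part which is not a clique splits the whole problem.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We maintain a list of pairwise disjoint non-empty subsets of $V(D)$ which satisfies property (a). Initially the list consists of $V(D)$ alone, and this set is unfinished.

While some set $W$ on the list is unfinished, let $H=D[W]$. For every $v\in W$, compute $\cB_v$ in $H$ and determine whether $v$ is admissible in $H$. There are two cases.

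\medskip
\noindent\textit{Case 1: for some admissible $v$, some part $S$ of $\cB_v$ is not a clique.} Replace $W$ by the two unfinished sets $S$ and $V(H_S)$. They are disjoint. They are also non-empty, since $\{v\}$ is a part different from $S$ and so $v\in V(H_S)$. By Lemma~\ref{lem:anchor}(b) and Proposition~\ref{prop:split}, the kernels of $H$ are exactly the unions of a kernel of $H[S]$ and a kernel of $H_S$. Thus property (a) is preserved.

\medskip
\noindent\textit{Case 2: for every admissible $v$, all parts of $\cB_v$ are cliques.} For a non-empty clique $S$, let $A(S)$ be the set of $s\in S$ such that $s'\to s$ for all $s'\in S\sm\{s\}$. The kernels of $H[S]$ are exactly the singletons $\{s\}$ with $s\in A(S)$. If $v$ is admissible and $A(S)\ne\emptyset$ for all $S\in\cB_v$, put $\cA_v=\{A(S):S\in\cB_v\}$. For every other $v\in W$, put $\cA_v=\{\emptyset\}$. By Lemma~\ref{lem:anchor}, the transversals of $\cA_v$ are exactly the kernels of $H$ containing $v$. So $W$ satisfies property (b), and we declare it finished.

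\medskip
Each use of Case 1 lengthens the list by one, and the list never has more than $n$ members. Hence Case 1 occurs at most $n-1$ times and Case 2 at most $n$ times. Processing one set takes time $O(n^4)$ by Lemma~\ref{lem:peel}, so the total time is $O(n^5)$. The final list $V_1,\ldots,V_r$ has the required properties.
\end{proof}

It remains to read off the consequences.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:count}]
Apply Theorem~\ref{thm:structure}. By property (a), $D$ has a kernel if and only if every $D[V_i]$ does, and a kernel of minimum weight is a union of kernels of minimum weight of these digraphs.

By property (b), $D[V_i]$ has a kernel if and only if $\emptyset\notin\cA_v$ for some $v\in V_i$. For each such $v$, choosing a lightest vertex from each member of $\cA_v$ gives a lightest kernel of $D[V_i]$ containing $v$. The best of these at most $|V_i|$ sets is a kernel of $D[V_i]$ of minimum weight.

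Finally, every kernel $K$ of $D[V_i]$ containing $v$ has size $|\cA_v|$. Giving each pair $(K,v)$ with $v\in K$ the weight $1/|K|$ and summing, we find that the number of kernels of $D$ is
\[\prod_{i=1}^r\ \sum_{v\in V_i}\frac{1}{|\cA_v|}\prod_{A\in\cA_v}|A|.\qedhere\]
\end{proof}

For Corollary~\ref{cor:distance}, let $D^t$ be the digraph on $V(D)$ with an arc from $x$ to $y$ whenever $1\le\dist(x,y)\le t$.

\begin{lem}\label{lem:power}
If $D$ is locally in-semicomplete, then so is $D^t$ for every $t\ge1$.
\end{lem}

\begin{proof}
We show by induction on $a+b$ that if $\dist(x,z)\le a$ and $\dist(y,z)\le b$, then $\dist(x,y)\le a$ or $\dist(y,x)\le b$. The lemma is the case $a=b=t$.

The statement is clear if $z\in\{x,y\}$. Otherwise, let $x'$ and $y'$ be the vertices preceding $z$ on shortest paths from $x$ and from $y$. They are equal or adjacent, so by symmetry we may assume $x'=y'$ or $x'\to y'$. Then $\dist(x,y')\le a$ and $\dist(y,y')\le b-1$, and the induction hypothesis applied to $y'$ gives the conclusion.
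\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:distance}]
The $(k,k-1)$-kernels of $D$ are exactly the kernels of $D^{k-1}$. This digraph can be computed in polynomial time, and Corollary~\ref{cor:count} applies to it by Lemma~\ref{lem:power}.
\end{proof}

\section{Proofs of Propositions~\ref{prop:out} and~\ref{prop:hard}: Related Classes}\label{sec:related}

A graph is \textit{1-perfectly orientable} if it has an orientation in which the out-neighbors of each vertex form a clique. We use the following result, which is not needed elsewhere in the paper.

\begin{thm}[Dallard, Milani\v{c}, and \v{S}torgel \cite{DMS}]\label{thm:DMS}
A maximum weight independent set of a 1-perfectly orientable graph can be found in polynomial time.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:out}]
Let $D$ be locally out-semicomplete. Deleting one arc from each directed 2-cycle shows that its underlying graph is 1-perfectly orientable. Give each vertex $x$ the weight $|N^-[x]|$.

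If $x\ne y$ and $N^-[x]\cap N^-[y]\ne\emptyset$, then $x$ and $y$ are adjacent. Hence the weight of an independent set $I$ equals $|N^-[I]|$. This is at most $|V(D)|$, with equality exactly when $I$ is a kernel, so the result follows from Theorem~\ref{thm:DMS}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
The problem is clearly in NP. We reduce from satisfiability, following Chv\'atal \cite{Chv}. Consider a formula with clauses $C_1,\ldots,C_m$, where we may assume that $m\ge3$ and that no clause contains a variable together with its negation. Both constructions have a directed 2-cycle on $x,\bar x$ for each variable $x$.

For (a), add a directed triangle $a_i\to b_i\to c_i\to a_i$ for each $i$, with an arc from $a_i$ to each literal of $C_i$. A directed path is determined by its ends in this digraph, since $a_i$ sends at most one arc to each 2-cycle and no arc leaves a 2-cycle. So the digraph is path-mergeable. Any kernel contains exactly one of $x,\bar x$ for each $x$. It also contains a literal of each clause, as otherwise it would restrict to a kernel of a directed triangle. Conversely, the true literals of a satisfying assignment together with $c_1,\ldots,c_m$ form a kernel.

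For (b), add vertices $c_1,\ldots,c_m$ and all arcs between them except those from $c_{i+1}$ to $c_i$, with indices taken modulo $m$. Add an arc from every literal to every $c_i$, and from $c_i$ to each literal of $C_i$. The underlying graph is the join of a complete graph and a perfect matching, so it is chordal. A kernel containing $c_i$ would equal $\{c_i\}$, which is impossible since $c_{i+1}$ has no arc to $c_i$. The kernels are therefore exactly the sets of literals which contain one of $x,\bar x$ for each $x$ and meet every clause.
\end{proof}

\section{Concluding Remarks}\label{sec:con}

We end with three questions. First, we made no attempt to optimize the exponent in Theorem~\ref{thm:main}. Most of the time is spent recomputing strong components of closely related digraphs, and much of this work may be avoidable.

\begin{quest}
Can the kernel problem for locally in-semicomplete digraphs be solved in time $O(n^3)$?
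\end{quest}

The hard instances in Proposition~\ref{prop:hard}(a) have many strong components. On the other hand, strongly connected path-mergeable digraphs are quite restricted: they are Hamiltonian unless their underlying graph has a cut vertex \cite{BJ}.

\begin{quest}
Can the kernel problem be solved in polynomial time for strongly connected path-mergeable digraphs?
\end{quest}

Finally, the proof of Corollary~\ref{cor:distance} needs both distance conditions to be expressed by the same power of $D$. When $\ell\ne k-1$ they involve different powers, and Lemma~\ref{lem:exchange} no longer applies.

\begin{quest}
For which pairs $(k,\ell)$ can one decide in polynomial time whether a locally in-semicomplete digraph has a $(k,\ell)$-kernel?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BJ} J.~Bang-Jensen. Digraphs with the path-merging property. \textit{Journal of Graph Theory}, 20:255--265, 1995.

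\bibitem{BGGV} J.~Bang-Jensen, Y.~Guo, G.~Gutin, and L.~Volkmann. A classification of locally semicomplete digraphs. \textit{Discrete Mathematics}, 167/168:101--114, 1997.

\bibitem{BHP} J.~Bang-Jensen, J.~Huang, and E.~Prisner. In-tournament digraphs. \textit{Journal of Combinatorial Theory, Series B}, 59:267--287, 1993.

\bibitem{Chv} V.~Chv\'atal. On the computational complexity of finding a kernel. Technical Report CRM-300, Centre de Recherches Math\'ematiques, Universit\'e de Montr\'eal, 1973.

\bibitem{CL} V.~Chv\'atal and L.~Lov\'asz. Every directed graph has a semi-kernel. In \textit{Hypergraph Seminar}, Lecture Notes in Mathematics 411, page 175. Springer, 1974.

\bibitem{DMS} C.~Dallard, M.~Milani\v{c}, and K.~\v{S}torgel. Treewidth versus clique number. III. Tree-independence number of graphs with a forbidden structure. \textit{Journal of Combinatorial Theory, Series B}, 167:338--391, 2024.

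\bibitem{Fra} A.~S. Fraenkel. Planar kernel and Grundy with $d\le3$, $d_{\mathrm{out}}\le2$, $d_{\mathrm{in}}\le2$ are NP-complete. \textit{Discrete Applied Mathematics}, 3:257--262, 1981.

\bibitem{GO} H.~Galeana-S\'anchez and M.~Olsen. Solving the kernel perfect problem by (simple) forbidden subdigraphs for digraphs in some families of generalized tournaments and generalized bipartite tournaments. \textit{Discrete Mathematics and Theoretical Computer Science}, 20(2), \#16, 2018. arXiv:1712.00138.

\bibitem{Kwa} M.~Kwa\'snik. The generalization of Richardson theorem. \textit{Discussiones Mathematicae}, 4:11--14, 1981.

\bibitem{PIM} A.~Pass-Lanneau, A.~Igarashi, and F.~Meunier. Perfect graphs with polynomially computable kernels. \textit{Discrete Applied Mathematics}, 272:69--74, 2020. arXiv:1801.02253.

\bibitem{vNM} J.~von Neumann and O.~Morgenstern. \textit{Theory of Games and Economic Behavior}. Princeton University Press, 1944.

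\end{thebibliography}

\end{document}
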